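\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\zero}{\hat 0}
\newcommand{\one}{\hat 1}

\begin{document}

\title{Toric $g$-vectors of nearly simplicial spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stanley conjectured that the toric $g$-vector of every Gorenstein* lattice is
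nonnegative. We prove this in a range of degrees for lattices which are
Gorenstein* over $\FF_2$ and whose nonsimplicial faces are confined to the top
ranks. If a polyhedral $(d-1)$-sphere has only simplices as faces of dimension
less than $d-s$, its toric $g$-vector is an $M$-sequence up to degree
$1+(d-s-1)/2^{s+1}$. No convex realization of the sphere or of its faces is
assumed. The case $s=0$ is the necessity part of the $g$-theorem. The full
conjecture is not settled here.
\end{abstract}

\maketitle

\section*{Introduction}

The toric $h$-vector $(h_0,\dots,h_d)$ of an Eulerian poset of rank $d+1$ was
introduced by R.~Stanley in \cite{St87}. For the face lattice of a rational
polytope it lists the intersection cohomology Betti numbers of a toric
variety, and so the differences $g_k=h_k-h_{k-1}$ are nonnegative for
$k\le d/2$. Stanley conjectured \cite[Conjecture 4.2]{St87} that these
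inequalities hold for every Gorenstein* lattice, in particular for every
regular cell decomposition of a sphere with the intersection property. We prove
part of this conjecture.

\begin{itemize}
\item In low degrees the toric $g$-vector is determined by the simplicial
skeleton of the lattice. Alexander duality gives a vanishing range for the
Koszul cohomology of the face ring of this skeleton, Sections \ref{sec:toric}
and \ref{sec:skeleton}.
\item In characteristic two, such vanishing forces several generic linear forms
beyond a system of parameters to be regular in low degrees, Section
\ref{sec:forms}.
\item An initial part of the toric $g$-vector is therefore the Hilbert function
of a graded algebra, Section \ref{sec:main}.
\end{itemize}

Let $L$ be a lattice of rank $d+1$ which is Gorenstein* over $\FF_2$. Suppose
that every element of rank at most $d-s$ is a simplex, meaning that the interval
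below it is Boolean. Theorem \ref{thm:main} states that $(g_0,\dots,g_k)$ is an
$M$-sequence whenever $k\geq 2$ and
\[
k\le 1+\frac{d-s-1}{2^{s+1}}.
\]
If only the facets are allowed to be nonsimplicial, this is the range
$k\le (d+2)/4$. For fixed $k$ and $s$ the inequality $g_k\ge 0$ holds in all
sufficiently large dimensions. The result falls short of the conjecture in two
ways. For $s\geq 1$ it does not reach the middle degree in large dimensions,
and it says nothing when $s$ exceeds $\log_2 d$.

\medskip
Two large cases of the conjecture are known. K.~Karu \cite{Kar} proved it for
all convex polytopes, by an argument which needs a convex realization. For
simplicial homology spheres over $\FF_2$ it is the $g$-theorem of K.~Adiprasito
\cite{Adi} and of S.~Papadakis and V.~Petrotou \cite{PP}, see also
\cite{APP,KX,AH}. A family of spheres which are neither polytopal nor simplicial
was treated by L.~Billera and E.~Nevo \cite{BN}. We know of no earlier proof of
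an inequality $g_k\ge 0$ with $k\ge 3$ for all spheres with simplicial ridges.

The closest work to ours is \cite{APP}, where the Lefschetz property is proved
for doubly Cohen-Macaulay complexes in characteristic two. This supplies one
linear form beyond a system of parameters, whereas the toric $g$-vector requires
$s+1$ of them. The idea of differentiating squares with respect to the
coefficients of generic linear forms is due to Papadakis and Petrotou \cite{PP}.
Lefschetz properties of $F$-pure rings are also studied in \cite{PR}. We give a
version of the differentiation argument which uses no degree map and no
Poincar\'e duality, so that it can be repeated on the successive quotients.

\medskip
The paper is arranged as follows. Section \ref{sec:toric} recalls the toric
$g$-vector and computes it in low degrees. Section \ref{sec:skeleton} proves the
homological vanishing for the skeleton, and is where the lattice property is
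essential. Section \ref{sec:forms} contains the algebraic method. Section
\ref{sec:main} gives the main theorem, with consequences for stresses and for
vertex links in simplicial spheres.

\section{Gorenstein* lattices and their toric $g$-vectors}\label{sec:toric}

We fix the terminology and express the first toric $g$-numbers through a
simplicial complex. All homology has coefficients in a field of characteristic
two. The homology of a poset is that of its order complex.

\medskip
Let $L$ be a finite graded lattice of rank $d+1$, with least element $\zero$ and
greatest element $\one$. It is \emph{Gorenstein*} if every open interval
$(\sigma,\tau)$ has the homology of a sphere of dimension
$\rk\tau-\rk\sigma-2$. Then $L$ is Eulerian, and the order complex of
$P=L\setminus\{\zero,\one\}$ is a homology $(d-1)$-sphere. The atoms of $L$ are
its \emph{vertices}, and $V$ denotes the set of these.

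The toric polynomials are defined recursively, see \cite{St87} or
\cite[Section 3.16]{EC1}. For a one-element poset put $g=1$. For $L$ as above put
\[
h(L,x)=\sum_{\sigma<\one} g([\zero,\sigma],x)\,(x-1)^{d-\rk\sigma}
=\sum_{k=0}^d h_kx^k .
\]
Let $g_k=h_k-h_{k-1}$ and $g(L,x)=\sum_{k\le d/2}g_kx^k$. One has $h_k=h_{d-k}$,
and $g(L,x)=1$ when $L$ is Boolean. An \emph{$M$-sequence} is an initial segment
of the Hilbert function of a standard graded algebra.

\begin{definition}
The lattice $L$ is \emph{simplicial up to rank $r$}, where $1\le r\le d$, if
$[\zero,\sigma]$ is Boolean whenever $\rk\sigma\le r$. Each such $\sigma$ is the
join of the vertices below it, and we identify it with this set of vertices. The
elements of rank at most $r$ then form a simplicial complex $Y$ on $V$ of
dimension $r-1$, the \emph{simplicial skeleton} of $L$.
\end{definition}

We write $\Hilb(Y,x)=\sum_{\sigma\in Y}(x/(1-x))^{|\sigma|}$ for the Hilbert
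series of the Stanley-Reisner ring of $Y$.

\begin{proposition}\label{pro:toric}
Let $L$ be simplicial up to rank $r$ and let $k\le (r+1)/2$.
\begin{itemize}
\item[a.] $h_k$ is the coefficient of $x^k$ in $(1-x)^{d}\Hilb(Y,x)$.
\item[b.] $g_k$ is the coefficient of $x^k$ in $(1-x)^{d+1}\Hilb(Y,x)$.
\end{itemize}
\end{proposition}

\begin{proof}
By the symmetry of the $h$-vector,
\[
h(L,x)=x^dh(L,1/x)
=\sum_{\sigma<\one}x^{\rk\sigma}g([\zero,\sigma],1/x)\,(1-x)^{d-\rk\sigma}.
\]
The terms with $\rk\sigma\le r$ add up to $(1-x)^d\Hilb(Y,x)$. If
$\rk\sigma\ge r+1$, then $g([\zero,\sigma],x)$ has degree less than
$\rk\sigma/2$. The term of $\sigma$ thus involves only powers of $x$ with
exponent greater than $\rk\sigma/2\ge(r+1)/2$. This proves a., and b.\ follows by
multiplying with $1-x$.
\end{proof}

\begin{example}\label{ex:poset}
The conjecture fails without the lattice property. Glue two cells along a common
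simplicial boundary sphere $\Sigma$ of dimension $d-2\geq 3$. The computation
above still applies, with $Y=\Sigma$, and gives $g_2=g_2(\Sigma)-g_1(\Sigma)$.
This is negative when $\Sigma$ is a stacked sphere other than the boundary of a
simplex.
\end{example}

\section{The simplicial skeleton}\label{sec:skeleton}

We show that $Y$ remains highly acyclic when vertices are deleted, and translate
this into a statement on its face ring. For $W\subseteq V$ let $Y-W$ be the
subcomplex of faces disjoint from $W$.

\begin{proposition}\label{pro:delete}
Let $L$ be a Gorenstein* lattice of rank $d+1$, simplicial up to rank $r$. If
$0\le e\le r-1$ and $|W|\le d-e$, then $\tH_{e-1}(Y-W)=0$.
\end{proposition}

\begin{proof}
Let $U\subseteq P$ consist of the elements which lie above some vertex in $W$,
and let $Q=P\setminus U$. The elements of $Q$ of rank at most $r$ give the
barycentric subdivision of $Y-W$. Add the other elements $\sigma$ of $Q$ in order
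of increasing rank. Each step attaches a cone over $(\zero,\sigma)$, a homology
sphere of dimension at least $r-1$, and does not change the homology in degrees
at most $r-2$. Together with Alexander duality in the homology sphere $P$, this
gives
\[
\tH_{e-1}(Y-W)\cong\tH_{e-1}(Q)\cong\tH^{d-e-1}(U).
\]

The order complex of $U$ is covered by the order complexes of the sets
$[w,\one)$ with $w\in W$. Since $L$ is a lattice, an intersection of such sets is
either empty or has a least element. By the nerve theorem
\cite[Theorem 10.6]{Bj}, $U$ is homotopy equivalent to a simplicial complex with
at most $|W|\le d-e$ vertices. As $d-e\ge1$, such a complex has no reduced
cohomology in degree $d-e-1$.
\end{proof}

\begin{remark}
The proposition amounts to saying that $Y$ is $(d-r+2)$-Cohen-Macaulay in the
sense of K.~Baclawski \cite{Bac}. For cell complexes with the intersection
property this is due to G.~Fl{\o}ystad \cite{Fl}.
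\end{remark}

Let $K$ be a field of characteristic two and $S=K[x_v\,|\,v\in V]$. Let $\Lambda$
be the exterior algebra on generators $\epsilon_v$, $v\in V$. For a graded
$S$-module $M$ the differential
\[
\delta(m\otimes\omega)=\sum_{v\in V}x_vm\otimes\epsilon_v\wedge\omega
\]
maps $M_e\otimes\Lambda^a$ to $M_{e+1}\otimes\Lambda^{a+1}$.

\begin{definition}
We let $E^a_e(M)$ be the cohomology of $\delta$ at $M_e\otimes\Lambda^a$. In
particular $E^0_e(M)$ is the degree $e$ part of the socle of $M$.
\end{definition}

\begin{corollary}\label{cor:koszul}
In the situation of Proposition \ref{pro:delete}, the Stanley-Reisner ring
$R=K[Y]$ satisfies $E^a_e(R)=0$ for all $a\le d$ and $e\le r-1$. Moreover $R$ is
Cohen-Macaulay of dimension $r$.
\end{corollary}

\begin{proof}
Put $n=|V|$. Self-duality of the Koszul complex and Hochster's formula
\cite[Theorem 5.5.1]{BH} give
\[
E^a_e(R)\cong\Tor^S_{n-a}(R,K)_{n-a+e}\cong\bigoplus_{|W|=a-e}\tH^{e-1}(Y-W).
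\]
The first claim now follows from Proposition \ref{pro:delete}. If $a<r\le e$, the
sum is empty. So $E^a_e(R)=0$ for all $a<r$ and all $e$, which means that $R$ has
depth at least $r$.
\end{proof}

\section{Generic linear forms in characteristic two}\label{sec:forms}

In this section $Y$ is any simplicial complex on $V$. Let
$K=\FF_2(t_{c,v})$ be the field of rational functions in indeterminates
$t_{c,v}$, where $v\in V$ and $c=1,\dots,N$, with $N$ large enough for the
statement at hand. Put
\[
R=K[Y],\qquad \theta_c=\sum_{v\in V}t_{c,v}x_v,\qquad
R^{(p)}=R/(\theta_1,\dots,\theta_p).
\]
The derivation $\partial_{c,v}=\partial/\partial t_{c,v}$ of $K$ acts on
$R=K\otimes_{\FF_2}\FF_2[Y]$ through the first factor. It kills all squares. It
sends $\theta_c$ to $x_v$ and the other forms $\theta_b$ to zero. In particular
it acts on $R^{(p)}$ when $c>p$.

We prove that $\theta_{p+1}$ is injective on low degrees of $R^{(p)}$ in two
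steps. An element of the kernel has square zero, and an element with square zero
is zero. Both steps rest on vanishing of Koszul cohomology, which we first
transport from $R$ to its quotients.

\subsection{Koszul cohomology and linear sections}

The following is a standard comparison of Betti numbers. Arguments of this kind
are used to control socles in \cite{MN} and \cite{NZ}.

\begin{lemma}\label{lem:section}
Let $M$ be a graded $S$-module and $\theta$ a linear form which is injective on
$M$ in degrees at most $e+1$. If $E^a_e(M)=E^{a+1}_e(M)=0$, then
$E^a_e(M/\theta M)=0$.
\end{lemma}

\begin{proof}
The sequence $0\to\theta M\to M\to M/\theta M\to0$ gives an exact sequence
\[
E^a_e(M)\to E^a_e(M/\theta M)\to E^{a+1}_{e+1}(\theta M).
\]
The last term is computed from the parts of $\theta M$ of degrees $e$, $e+1$ and
$e+2$. Multiplication by $\theta$ identifies these with $M_{e-1}$, $M_e$ and
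$M_{e+1}$, compatibly with $\delta$. So the last term is $E^{a+1}_e(M)$.
\end{proof}

\subsection{Squares I: Nonvanishing}

\begin{proposition}\label{pro:nonzero}
Suppose that $R^{(p)}$ has no socle in degrees less than $2e$. If
$u\in R^{(p)}_e$ and $u^2=0$, then $u=0$.
\end{proposition}

\begin{proof}
Lift $u$ to $R_e$. Let $\Theta=(\theta_1,\dots,\theta_p)$ and
$\Theta^{[2]}=(\theta_1^2,\dots,\theta_p^2)$. The ideal $\Theta^{[2]}$ is stable
under all the $\partial_{c,v}$.

\medskip
1. We show by induction on $k\geq 1$ that $u^2\in\Theta^k+\Theta^{[2]}$. For
$k=1$ this is the hypothesis. If it holds for $k$, we may write
\begin{equation}\label{eq:square}
u^2\equiv\sum_{C}\theta_C\,y_C \pmod{\Theta^{[2]}}.
\end{equation}
Here $C$ ranges over the $k$-subsets of $\{1,\dots,p\}$, and
$\theta_C=\prod_{c\in C}\theta_c$ and $y_C\in R_{2e-k}$.

Fix $C=\{c_1,\dots,c_k\}$ and vertices $v_1,\dots,v_k$, not necessarily distinct.
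Apply $\partial_{c_1,v_1}\cdots\partial_{c_k,v_k}$ to \eqref{eq:square} and reduce
modulo $\Theta$. The left side becomes zero. If $C'\ne C$, then $\theta_{C'}$ has
a factor $\theta_c$ with $c\notin C$. This factor is constant for all our
derivations, so the term of $C'$ stays in $\Theta$. In the Leibniz expansion of
the term of $C$, every summand retains a factor $\theta_c$ except
$x_{v_1}\cdots x_{v_k}y_C$. Hence
\[
x_{v_1}\cdots x_{v_k}\,y_C=0\quad\text{in }R^{(p)}.
\]
The vertices were arbitrary, and $R^{(p)}$ has no socle in degrees
$2e-k,\dots,2e-1$. So $y_C\in\Theta$ for every $C$, and
$u^2\in\Theta^{k+1}+\Theta^{[2]}$.

\medskip
2. Taking $k>p$ we get $u^2=\sum_c\theta_c^2z_c$ with $z_c\in R$. We now use the
usual Frobenius splitting of a Stanley-Reisner ring. Choose a $K^2$-linear map
$\pi\colon K\to K^2$ with $\pi(1)=1$, where $K^2$ is the subfield of squares.
Define an additive map $\varphi\colon S\to S$ by
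\[
\varphi(\lambda x^\alpha)=
\begin{cases}
\pi(\lambda)^{1/2}x^{\alpha/2}&\text{if all entries of $\alpha$ are even,}\\
0&\text{otherwise.}
\end{cases}
\]
Then $\varphi(1)=1$ and $\varphi(f^2z)=f\varphi(z)$. The monomials $x^\alpha$ and
$x^{\alpha/2}$ have the same support, so $\varphi$ descends to $R$. We obtain
$u=\varphi(u^2)=\sum_c\theta_c\varphi(z_c)\in\Theta$.
\end{proof}

\subsection{Squares II: Vanishing}

\begin{proposition}\label{pro:zero}
Let $B=R^{(p-1)}$, and write $\theta=\theta_p$ and $\ell=\theta_{p+1}$. Suppose
that $\theta$ is injective on $B_{2e}$ and that $E^0_{2e}(B)=E^1_{2e}(B)=0$. If
$u\in B_e$ and $\ell u\in\theta B$, then $u^2\in\theta B$.
\end{proposition}

\begin{proof}
Write $\ell u=\theta u'$ with $u'\in B_e$, and put $y=uu'\in B_{2e}$. Then
\begin{equation}\label{eq:two}
\theta y=\ell u^2,\qquad \ell y=\theta (u')^2 .
\end{equation}
The derivations $D_v=\partial_{p+1,v}$ act on $B$. They kill $\theta$ and all
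squares, and $D_v\ell=x_v$. Applying $D_v$ to the first equation of
\eqref{eq:two} gives
\begin{equation}\label{eq:first}
\theta\,D_vy=x_vu^2 .
\end{equation}
Applying $D_w$ to this gives $\theta\,D_wD_vy=0$. Since $\theta$ is injective on
$B_{2e}$, we get $D_wD_vy=0$ for all $v$ and $w$.

Now apply $D_wD_v$ to the second equation of \eqref{eq:two}. The right side
vanishes, and so
\[
0=x_vD_wy+x_wD_vy+\ell\,D_wD_vy=x_vD_wy+x_wD_vy .
\]
This says that $\sum_vD_vy\otimes\epsilon_v\in B_{2e}\otimes\Lambda^1$ is a
cocycle for $\delta$. As $E^1_{2e}(B)=0$, there is $z\in B_{2e-1}$ with
$D_vy=x_vz$ for all $v$. By \eqref{eq:first} the element $u^2-\theta z$ is killed
by every variable. As $E^0_{2e}(B)=0$, we conclude that $u^2=\theta z$.
\end{proof}

\subsection{The iteration}

Each additional linear form halves the range of degrees.

\begin{theorem}\label{thm:regular}
Let $R=K[Y]$ be Cohen-Macaulay of dimension $r$, and let $s\ge0$. Suppose that
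\[
E^a_e(R)=0\qquad\text{for }a\le r+s\text{ and }e\le r-1 .
\]
Let $j\ge1$ be an integer with $2^{s+1}j\le r-1$. Then for $0\le t\le s$ the form
$\theta_{r+t+1}$ is injective on $R^{(r+t)}$ in degrees at most $2^{s-t}j$.
Consequently, for $k\le j+1$ the dimension of $R^{(r+s+1)}_k$ is the coefficient
of $x^k$ in $(1-x)^{r+s+1}\Hilb(Y,x)$.
\end{theorem}

\begin{proof}
The generic forms $\theta_1,\dots,\theta_r$ are a system of parameters, hence a
regular sequence on $R$. We argue by induction on $t$. Put
\[
J=2^{s-t}j,\qquad p=r+t,\qquad B=R^{(p-1)} .
\]
Note that $2J\le r-1$. By regularity of the first $r$ forms and by the induction
hypothesis we have:
\begin{itemize}
\item[i)] For $c\le p-1$, the form $\theta_c$ is injective on $R^{(c-1)}$ in
degrees at most $4J$.
\item[ii)] The form $\theta_p$ is injective on $B$ in degrees at most $2J$.
\end{itemize}
Since $4J\ge2J+1$, statement i) lets us apply Lemma \ref{lem:section} to
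$\theta_1,\dots,\theta_{p-1}$ in turn, for each $e\le2J$. This gives $E^a_e(B)=0$
for $e\le 2J$ and $a\le s-t+1$. In particular
\begin{equation}\label{eq:vanish}
E^0_e(B)=E^1_e(B)=0\qquad\text{for }e\le2J .
\end{equation}
By ii) and Lemma \ref{lem:section} once more, $R^{(p)}=B/\theta_pB$ has no socle
in degrees at most $2J-1$.

Let $e\le J$ and let $u\in R^{(p)}_e$ be killed by $\theta_{p+1}$. By ii) and
\eqref{eq:vanish}, Proposition \ref{pro:zero} applies to a lift of $u$ and shows
that $u^2=0$ in $R^{(p)}$. By Proposition \ref{pro:nonzero}, $u=0$. This completes
the induction.

Each of the $r+s+1$ forms is now injective in degrees at most $j$ on the
preceding quotient. Dividing by it multiplies the Hilbert series by $1-x$ modulo
$x^{j+2}$, and the last statement follows.
\end{proof}

\begin{remark}
For $s=0$ this is the weak Lefschetz theorem for doubly Cohen-Macaulay complexes
of \cite{APP}. The new cases are those with $s\ge1$. Some restriction on the
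characteristic is to be expected: by \cite[Appendix B]{AH} there are rational
homology six-spheres containing subcomplexes that the Lefschetz property would
exclude.
\end{remark}

\section{Nonnegativity of the toric $g$-vector}\label{sec:main}

We now combine the preceding sections. The main theorem comes first, followed by
two consequences.

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Let $L$ be a lattice of rank $d+1$ which is Gorenstein* over $\FF_2$ and
simplicial up to rank $d-s$. Let $k\ge2$.
\begin{itemize}
\item[a.] If $k\le1+(d-s-1)/2^{s+1}$, then $(g_0,\dots,g_k)$ is an $M$-sequence.
In particular $h_0\le h_1\le\cdots\le h_k$.
\item[b.] If $s\ge1$ and $k\le1+(d-s-1)/2^{s}$, then $(h_0,\dots,h_k)$ is an
$M$-sequence.
\end{itemize}
\end{theorem}

\begin{proof}
Put $r=d-s$ and $j=k-1$, and let $Y$ be the simplicial skeleton of $L$. In both
parts $2j\le r-1$, so $k\le(r+1)/2$ and Proposition \ref{pro:toric} applies in
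degrees at most $k$. By Corollary \ref{cor:koszul}, the ring $R=K[Y]$ is
Cohen-Macaulay of dimension $r$, and $E^a_e(R)=0$ for $a\le r+s$ and $e\le r-1$.

a. Here $2^{s+1}j\le r-1$. Theorem \ref{thm:regular} and Proposition
\ref{pro:toric}b.\ give
\[
g_i=\dim_K\bigl(K[Y]/(\theta_1,\dots,\theta_{d+1})\bigr)_i
\qquad\text{for }i\le k .
\]

b. Here $2^sj\le r-1$. Theorem \ref{thm:regular} with $s-1$ in place of $s$,
together with Proposition \ref{pro:toric}a., shows that $h_i$ is the dimension of
the degree $i$ part of $K[Y]/(\theta_1,\dots,\theta_d)$ for $i\le k$.
\end{proof}

\begin{example}
The inequality $g_3\ge0$ holds for $d\ge10$ when $s=1$, for $d\ge19$ when $s=2$,
and for $d\ge36$ when $s=3$. The inequality $g_4\ge0$ holds for $d\ge14$ when
$s=1$.
\end{example}

\subsection{Stresses}

G.~Kalai \cite{Kal} interprets the toric $g_2$ of a polytope as the dimension of
a space of stresses. In our range the higher $g_k$ have such an interpretation,
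with a generic placement of the vertices in place of a convex one.

\begin{corollary}
Under the hypotheses of Theorem \ref{thm:main}a., $g_k$ is the dimension of the
space of affine $k$-stresses on the simplicial skeleton $Y$, for a generic
placement of its vertices in $\mathbb{R}^d$.
\end{corollary}

\begin{proof}
By \cite{Lee}, and after rescaling the variables, this space is dual to the
degree $k$ part of $\mathbb{R}[Y]$ modulo $d+1$ generic linear forms. Let $a^p_i$
be the dimension of the degree $i$ part of $\mathbb{R}[Y]$ modulo the first $p$
of these forms, and let $b^p_i=\dim_KR^{(p)}_i$. Both numbers are coranks of the
same matrix with entries in $\mathbb{Z}[t_{c,v}]$, so $a^p_i\le b^p_i$. Clearly
$a^0_i=b^0_i$. If $p\leq d$ and $a^p_i=b^p_i$ for all $i\le k$, then for these $i$
\[
a^{p+1}_i\ge a^p_i-a^p_{i-1}=b^p_i-b^p_{i-1}=b^{p+1}_i,
\]
where the last equality holds by Theorem \ref{thm:regular}. By induction
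$a^{d+1}_k=b^{d+1}_k=g_k$.
\end{proof}

\subsection{Vertex links in simplicial spheres}

The case $s=1$ also strengthens the inequalities $g_k\ge0$ for simplicial
spheres. Any number of vertex links contribute independently, provided that they
meet as the facets of a polytope do.

\begin{corollary}
Let $\Delta$ be a simplicial homology $(d-1)$-sphere over $\FF_2$, and let $I$ be
a set of pairwise nonadjacent vertices. Suppose that the link of each $v\in I$ is
an induced subcomplex, and that any two of these links intersect in a simplex,
possibly the empty one. Then
\[
g_k(\Delta)\ \ge\ \sum_{v\in I}g_{k-1}(\lk v)\qquad\text{for }2\le k\le(d+2)/4 .
\]
\end{corollary}

\begin{proof}
Let $L$ consist of the faces of $\Delta-I$, of one element $F_v$ of rank $d$ for
each $v\in I$, lying above the faces of $\lk v$, and of a greatest element. Since
$\lk v$ is induced, $F_v$ has a meet with every face of $\Delta-I$. By the second
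assumption $F_v$ and $F_w$ have a meet. So $L$ is a lattice, simplicial up to
rank $d-1$. The order complex of its proper part is a subdivision of $\Delta$,
so $L$ is Gorenstein*.

The simplicial skeleton of $L$ and the complex $\Delta-I$ have the same faces of
cardinality less than $d$. By Proposition \ref{pro:toric}, $g_k(L)$ is therefore
the coefficient of $x^k$ in $(1-x)^{d+1}\Hilb(\Delta-I,x)$. We have
\[
\Hilb(\Delta,x)=\Hilb(\Delta-I,x)+\frac{x}{1-x}\sum_{v\in I}\Hilb(\lk v,x).
\]
Multiplying by $(1-x)^{d+1}$ gives
$g_k(\Delta)=g_k(L)+\sum_{v\in I}g_{k-1}(\lk v)$, and $g_k(L)\ge0$ by Theorem
\ref{thm:main}a.
\end{proof}

\begin{remark}
The intersection condition cannot be dropped. If $\Delta$ is the suspension of
the stacked sphere $\Sigma$ of Example \ref{ex:poset} and $I$ consists of the two
poles, then $g_2(\Delta)=g_1(\Sigma)$, while the right side is $2g_1(\Sigma)$.
Our argument does not decide whether the corollary, or Stanley's conjecture for
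$s=1$, holds in the remaining degrees $(d+2)/4<k\le d/2$.
\end{remark}

\end{document}
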